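\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the asymptotic mean value property for $p$-harmonic functions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a critical point, a suitable rotation reverses the sign of a planar $p$-harmonic function, up to a constant and an error $o(|z|^2)$. We prove this directly and obtain a short proof of the mean value theorem of Arroyo and Llorente for $1<p<\infty$.
\end{abstract}

\section{Introduction}

A continuous function is harmonic exactly when, at every point, it differs by $o(r^2)$ from its average over the surrounding ball of radius $r$. There is a similar formula for $p$-harmonic functions, that is, for the continuous weak solutions $u\in W^{1,p}_{loc}(\Omega)$ of
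\[
\Delta_p u=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)=0 .
\]
In the plane, the average over the open disc $D(x,r)$ is replaced by
\[
\M_r u(x)=\frac{p-2}{p+2}\cdot\frac12\Big(\sup_{D(x,r)}u+\inf_{D(x,r)}u\Big)
+\frac{4}{p+2}\cdot\frac1{\pi r^2}\int_{D(x,r)}u ,
\]
and the \emph{asymptotic mean value property} reads
\begin{equation}\label{AMVP}
u(x)=\M_r u(x)+o(r^2)\qquad\text{as } r\to0 .
\end{equation}

Manfredi, Parviainen and Rossi \cite{MPR} characterized $p$-harmonic functions, in every dimension, by the viscosity version of such an expansion. The pointwise version is more delicate, because $u$ need not be $C^2$ at its critical points. Indeed, Arroyo, Calder and Parviainen \cite{ACP} have recently shown that it can fail in every dimension $d\geq3$. The first positive result in the plane is due to Lindqvist and Manfredi.

\begin{theorem*}[{\cite[Theorem 1]{LM}}]
For $1<p<p_0=9.52\ldots$, a function $u\in C(\Omega)\cap W^{1,p}_{loc}(\Omega)$ on a planar domain $\Omega$ is $p$-harmonic if and only if it satisfies \eqref{AMVP} at every point of $\Omega$.
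\end{theorem*}

Arroyo and Llorente then removed the restriction on $p$. The purpose of this note is to give a simpler proof of their result.

\begin{thm}[\cite{AL}]\label{main}
For $1<p<\infty$, a function $u\in C(\Omega)\cap W^{1,p}_{loc}(\Omega)$ on a planar domain $\Omega$ is $p$-harmonic if and only if it satisfies \eqref{AMVP} at every point of $\Omega$.
\end{thm}

As in \cite{AL}, the ``if'' part rests on earlier literature (see the end of Section~4), and Taylor's formula takes care of the noncritical points. The problem is to verify \eqref{AMVP} at a critical point, say the origin, with $u(0)=0$.

Both \cite{LM} and \cite{AL} start from the hodographic series of Iwaniec and Manfredi \cite{IM}. They invert its first term to build a homogeneous solution, approximate $u$ by that solution, and then use its symmetry. Approximations of this kind go back to Aronsson \cite{Ar}. To reach all $p$, the proof in \cite{AL} needs a second series for $u$ itself, quantitative injectivity estimates for the first term, and a perturbation argument.

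We start from the same series, but compare $u$ with a rotated copy of itself. If the critical point has multiplicity $n$ and $\omega=e^{i\pi/(n+1)}$, we show that
\begin{equation}\label{odd}
u(z)+u(\omega z)=o(|z|^2).
\end{equation}
Since rotations preserve discs, \eqref{AMVP} follows at once. The first term of the series cancels in this comparison, so it never has to be inverted, and no model solution is needed.

The idea of using the symmetry of the first term comes from \cite{LM}. Integration along hodographic rays, the exponent in Proposition~\ref{rotation} and the inequality in Lemma~\ref{exponent} come from \cite{AL}, whose approximation also implies \eqref{odd}. Our contribution is the direct route to \eqref{odd}, together with a shorter proof of that inequality.

\section{The hodographic mapping}

We identify $\R^2$ with $\mathbb C$ and first list the known facts that we use. A planar $p$-harmonic function $u$ is $C^1$, it is smooth where $\nabla u\ne0$, and its complex gradient $\partial u=\frac12(u_x-iu_y)$ is quasiregular \cite{BI,Ma}. Suppose that $u$ is nonconstant, $u(0)=0$ and $\nabla u(0)=0$. Then $\partial u=\chi^n$ near the origin, for an integer $n\geq1$ and a quasiconformal homeomorphism $\chi$ with $\chi(0)=0$. The inverse $H=\chi^{-1}$ therefore satisfies
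\begin{equation}\label{grad}
(\partial u)(H(\xi))=\xi^n .
\end{equation}
After multiplying $u$ by a large constant, we may assume that $H$ is defined in a neighborhood of the closed unit disc. The expansion of Iwaniec and Manfredi (\cite{IM}; see also \cite[Section 2]{LM}) states that, for $0\le\rho<1$,
\begin{equation}\label{series}
H(\rho e^{i\theta})=\sum_{k=n+1}^\infty\rho^{\lambda_k}h_k(\theta),
\qquad
h_k(\theta)=e^{-in\theta}\big(A_ke^{ik\theta}+\varepsilon_k\overline{A_k}\,e^{-ik\theta}\big).
\end{equation}
Here $(A_k)$ is a bounded complex sequence with $A_{n+1}\neq0$, the constants $\varepsilon_k$ lie in $(-1,1)$, and $\lambda_k$ is the positive solution of
\begin{equation}\label{roots}
q(\lambda_k)=(p-1)(k^2-n^2),\qquad\text{where } q(t)=t(t+np).
\end{equation}

From now on we write
\[
\lambda=\lambda_{n+1},\qquad \mu=\lambda_{n+2},\qquad \omega=e^{i\pi/(n+1)},
\]
so that $\omega^{n+1}=-1$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $u$ and $p$, and $a\approx b$ means $a\lesssim b\lesssim a$. The following lemma says that $H$ almost commutes with the rotation by $\omega$.

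\begin{lem}\label{commute}
Let $E(\xi)=H(\omega\xi)-\omega H(\xi)$. For $\xi=\rho e^{i\theta}$ with $\rho>0$ small,
\begin{equation}\label{est}
|H(\xi)|\approx\rho^{\lambda},
\qquad
|E(\xi)|+\rho\,|\partial_\rho E(\xi)|\lesssim\rho^{\mu}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{roots}, the sequence $\lambda_k$ is strictly increasing and $\lambda_k/k\to\sqrt{p-1}$. Hence, for $\rho\le1/2$,
\begin{equation}\label{tail}
\sum_{k\ge n+2}(1+\lambda_k)\rho^{\lambda_k}
\le(2\rho)^{\mu}\sum_{k\ge n+2}(1+\lambda_k)2^{-\lambda_k}\lesssim\rho^\mu .
\end{equation}
The $h_k$ are uniformly bounded, so \eqref{series} can be differentiated termwise in $\rho\in(0,1/2)$, and $H(\xi)=\rho^\lambda h_{n+1}(\theta)+O(\rho^\mu)$. This gives the first estimate, because $\mu>\lambda$ and $|h_{n+1}|\ge(1-|\varepsilon_{n+1}|)|A_{n+1}|>0$.

Adding $\pi/(n+1)$ to $\theta$ changes the sign of $e^{\pm i(n+1)\theta}$, and so multiplies $h_{n+1}$ by $-\omega^{-n}=\omega$. Thus the term $k=n+1$ cancels in $E$, and the second estimate follows from \eqref{tail}.
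\end{proof}

\section{The rotation argument}

We now transfer the approximate symmetry from $H$ to $u$.

\begin{prop}\label{rotation}
Let $u$ be as in Section 2. For $z$ near the origin,
\[
|u(z)+u(\omega z)|\lesssim|z|^{(n+\mu)/\lambda}.
\]
\end{prop}

\begin{proof}
Write $z=H(\xi)$ with $\xi=\rho e^{i\theta}$, and put $z'=H(\omega\xi)$. We show that $u(z')$ is close both to $-u(z)$ and to $u(\omega z)$.

Fix $\theta$ and regard $z$ and $z'$ as functions of $\rho$. Since $\omega^{n+1}=-1$, we have $z+\omega^nz'=\omega^nE(\xi)$. The chain rule $du=2\re(\partial u\,dz)$ and \eqref{grad} then give
\[
\partial_\rho\big[u(z)+u(z')\big]
=2\re\big(\xi^n\,\partial_\rho z+\omega^n\xi^n\,\partial_\rho z'\big)
=2\re\big(\omega^n\xi^n\,\partial_\rho E(\xi)\big).
\]
By \eqref{est}, the right-hand side is $O(\rho^{n+\mu-1})$, uniformly in $\theta$. Integrating from $\rho=0$, where $u(z)=u(z')=0$, we obtain
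\begin{equation}\label{first}
|u(z)+u(z')|\lesssim\rho^{n+\mu}.
\end{equation}

Next, \eqref{grad} and \eqref{est} show that $|\nabla u(w)|=2|\chi(w)|^n\lesssim|w|^{n/\lambda}$ for all $w$ near $0$. The points $\omega z$ and $z'$ have modulus $\lesssim\rho^\lambda$, so $|\nabla u|\lesssim\rho^n$ on the segment joining them. This segment has length $|E(\xi)|\lesssim\rho^\mu$, and therefore
\begin{equation}\label{second}
|u(\omega z)-u(z')|\lesssim\rho^{n+\mu}.
\end{equation}
To conclude, add \eqref{first} and \eqref{second} and use $\rho\approx|z|^{1/\lambda}$.
\end{proof}

\section{Proof of Theorem 1}

We first check that the exponent in Proposition~\ref{rotation} exceeds $2$.

\begin{lem}\label{exponent}
For all $p>1$ and $n\ge1$ we have $n+\mu>2\lambda$.
\end{lem}

\begin{proof}
By \eqref{roots}, $q(\lambda)=(p-1)(2n+1)$ and $q(\mu)=(p-1)(4n+4)$. In particular $np\lambda<q(\lambda)<3np$, so $\lambda<3$. Expanding both sides shows that
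\[
q(2\lambda-n)=3q(\lambda)-(p-1)n^2-\lambda(np+4n-\lambda).
\]
Consequently
\[
q(\mu)-q(2\lambda-n)=(p-1)(n-1)^2+\lambda(np+4n-\lambda)>0 .
\]
Since $q$ is increasing on $[\mu,\infty)$, this forces $2\lambda-n<\mu$.
\end{proof}

For completeness we also recall the standard computation at a noncritical point, following \cite{MPR}.

\begin{lem}\label{taylor}
If $\phi$ is $C^2$ near $x$ and $\nabla\phi(x)\ne0$, then
\[
\M_r\phi(x)=\phi(x)+\frac{r^2}{2(p+2)}\,|\nabla\phi(x)|^{2-p}\Delta_p\phi(x)+o(r^2).
\]
\end{lem}

\begin{proof}
Let $\nu=\nabla\phi(x)/|\nabla\phi(x)|$, and let $x+h$ be a maximum point of $\phi$ on the closure of $D(x,r)$. From $\phi(x+h)\geq\phi(x+r\nu)$ we get $h\cdot\nu\ge r-O(r^2)$, so $h=r\nu+o(r)$. Hence
\[
\sup_{D(x,r)}\phi+\inf_{D(x,r)}\phi\le\phi(x+h)+\phi(x-h)=2\phi(x)+r^2\phi_{\nu\nu}(x)+o(r^2).
\]
The same argument for $-\phi$ gives the matching lower bound. The average of $\phi$ over $D(x,r)$ is $\phi(x)+r^2\Delta\phi(x)/8+o(r^2)$. The lemma follows, since $|\nabla\phi|^{2-p}\Delta_p\phi=\Delta\phi+(p-2)\phi_{\nu\nu}$ at $x$.
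\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $u$ be $p$-harmonic; we may suppose that it is nonconstant. At a noncritical point, \eqref{AMVP} is Lemma~\ref{taylor} with $\phi=u$. At a critical point, normalize $u$ as in Section~2 and write $D_r=D(0,r)$. By Proposition~\ref{rotation} and Lemma~\ref{exponent},
\[
\delta(r):=\sup_{z\in D_r}|u(z)+u(\omega z)|=o(r^2).
\]
The rotation $z\mapsto\omega z$ maps $D_r$ onto itself and preserves area. Therefore
\[
\Big|\sup_{D_r}u+\inf_{D_r}u\Big|
=\Big|\sup_{z\in D_r}u(\omega z)-\sup_{z\in D_r}\big(-u(z)\big)\Big|\le\delta(r)
\]
and
\[
\Big|\frac1{\pi r^2}\int_{D_r}u\Big|
=\Big|\frac1{\pi r^2}\int_{D_r}\frac{u(z)+u(\omega z)}2\,dx\,dy\Big|\le\frac{\delta(r)}2 .
\]
Thus $\M_ru(0)=o(r^2)$, which is \eqref{AMVP}.

Conversely, suppose that \eqref{AMVP} holds throughout $\Omega$. For $1<p<2$, the conclusion is the ``if'' part of the theorem of Lindqvist and Manfredi stated in the introduction. For $p\geq2$ we use the theorem of Juutinen, Lindqvist and Manfredi \cite{JLM}: a continuous function $u$ is $p$-harmonic if $\Delta_p\phi(x)\le0$ (resp.\ $\geq0$) whenever $\phi\in C^2$ touches $u$ from below (resp.\ above) at a point $x$ with $\nabla\phi(x)\neq0$. Both weights in $\M_r$ are nonnegative, so touching from below gives
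\[
\M_r\phi(x)\le\M_ru(x)=\phi(x)+o(r^2),
\]
and then $\Delta_p\phi(x)\le0$ by Lemma~\ref{taylor}. Touching from above is symmetric.
\end{proof}

\begin{remark}
For $1<p<2$ the ``if'' part is quoted here, as it is in \cite{AL}, and we offer no independent proof of it. In that range one weight in $\M_r$ is negative, so the last comparison is unavailable. The implication is proved in \cite{MPR} for the viscosity form of \eqref{AMVP}, and \cite{LM,AL} state it for the pointwise form without a separate argument. Our proof of the ``only if'' part, which is the new content of \cite{AL}, uses no result of these three papers and treats all $1<p<\infty$ at once.
\end{remark}

\end{document}
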